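\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hess}{\operatorname{Hess}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\title[Uniqueness characterizes nonpositive curvature]{Uniqueness of harmonic maps and of martingales characterizes nonpositive curvature}
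\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20, 53C43, 53C20, 58J65}
\keywords{Harmonic maps, Hartman's theorem, manifolds without focal points, martingales in manifolds, convex geometry}
\begin{document}

\begin{abstract}
We study uniqueness of harmonic maps and of martingales with values in a complete Riemannian manifold $N$.
If $N$ has nonpositive sectional curvature, then by Hartman's theorem harmonic maps minimize energy in their homotopy classes, and the Dirichlet problem has at most one solution in each class.
The existence theory has long been known to extend to targets without focal points, which leaves the question of whether uniqueness extends as well.
We prove that it extends to no other complete target.
If $N$ has a single plane of positive curvature, then some Dirichlet problem has two homotopic solutions.
If $N$ is also closed, the projection $N\times\TT^2\to N$ is an unstable harmonic map for a suitable metric on the domain.
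Likewise, bounded martingales in $N$ are determined by their terminal values if and only if $N$ is a Cartan--Hadamard manifold.
Finally, let $N$ be a complete surface or a closed rank one manifold, without focal points and with a plane of positive curvature.
Then uniqueness fails on every bounded smooth domain in $\R^m$, $m\ge2$, and in particular on the unit disc.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Eells and Sampson~\cite{ES1964} proved that every map between closed Riemannian manifolds is homotopic to a harmonic map when the target has nonpositive sectional curvature.
Hartman~\cite{Hartman1967} proved that under the same hypothesis every harmonic map minimizes energy in its homotopy class.
On a domain with boundary his theorem says that each relative homotopy class contains at most one harmonic map, see also \cite{Hamilton1975}.
We determine the complete targets for which these conclusions of Hartman hold.

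Throughout, $N$ is a smooth, connected, complete Riemannian manifold of dimension $n\ge2$, with distance $d$.
Domains $M$ are compact and connected, and the energy of $u:M\to N$ is
\[
 E(u)=\frac12\int_M|\nabla u|^2\dd\mathrm{vol}_M .
\]
A harmonic map is a critical point of $E$ that is smooth up to the boundary.
It is stable if the second variation of $E$ is nonnegative.

The natural candidates for a larger class of targets are the manifolds without focal points.
Nonpositive curvature means that the distance of the universal cover is jointly convex in its two arguments.
The absence of focal points means that it is convex in each argument separately.
Gulliver~\cite{Gulliver1975} constructed closed manifolds without focal points whose curvature takes both signs.
By results of Xin and of Li and Zhu, every homotopy class of maps from a closed manifold into a closed manifold without focal points contains a smooth energy minimizer, see \cite[Section~2]{Dibble2019}.
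For domains of nonnegative Ricci curvature, Dibble~\cite[Theorem~1.1]{Dibble2019} showed that the minimizers are totally geodesic and form a path-connected set, as they do in Hartman's theorem.
Positive curvature is also compatible with uniqueness among maps into a regular geodesic ball~\cite{JK1979}.
To our knowledge it has not been decided whether Hartman's theorem holds for targets without focal points, or for any complete target with some positive curvature.

\begin{theorem}[A criterion for uniqueness in the Dirichlet problem]\label{thm:dirichlet}
The following are equivalent.
\begin{enumerate}
\item The sectional curvature of $N$ is nonpositive.
\item For every compact Riemannian manifold $M$ with nonempty boundary, any two harmonic maps $M\to N$ that are homotopic relative to $\partial M$ coincide.
\end{enumerate}
\end{theorem}

\begin{theorem}[A criterion for stability on closed domains]\label{thm:closed}
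If $N$ is closed, the following are equivalent.
\begin{enumerate}
\item The sectional curvature of $N$ is nonpositive.
\item Every harmonic map from a closed manifold to $N$ minimizes energy in its homotopy class.
\item Every harmonic map from a closed manifold to $N$ is stable.
\end{enumerate}
When \textup{(i)} fails, there is a Riemannian metric on $N\times\TT^2$ for which the projection to $N$ is harmonic and unstable.
\end{theorem}

Thus no amount of negative curvature elsewhere compensates for one plane of positive curvature.
For each of Gulliver's closed manifolds without focal points, the homotopy class of the projection contains both an unstable harmonic map and a smooth minimizer, and their energies differ.

The probabilistic counterpart of the Dirichlet problem asks for a martingale with a prescribed terminal value.
A continuous $N$-valued semimartingale $X$ is a martingale if $f(X)-\frac12\int\Hess f(\mathrm dX,\mathrm dX)$ is a local martingale for every smooth $f$.
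We call $X$ bounded if it stays in a fixed compact set.
Following Kendall~\cite{Kendall1990}, an open set $U\subset N$ has \emph{convex geometry} if some continuous function $\Psi:U\times U\to[0,\infty)$ is convex along geodesics and vanishes exactly on the diagonal.
This is the usual sufficient condition for uniqueness of martingales.
\'Emery~\cite{Emery1989} conjectured that it follows from uniqueness of the geodesics joining two points, and Kendall's propeller~\cite{Kendall1992} is a counterexample.
For complete manifolds the exact condition is the following.
Let $(\FF_t)_{0\le t\le1}$ be the augmented filtration of a real Brownian motion $W$.

\begin{theorem}[A criterion for uniqueness of martingales]\label{thm:martingale}
The following are equivalent.
\begin{enumerate}
\item $N$ is simply connected and has nonpositive sectional curvature.
\item Every relatively compact open subset of $N$ has convex geometry.
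\item Any two bounded $(\FF_t)$-martingales in $N$ with the same terminal value coincide.
\item The assertion in \textup{(iii)} holds for terminal values that take at most four values.
\end{enumerate}
\end{theorem}

Suppose that $N$ is simply connected, has no focal points and has a plane of positive curvature.
Then $d(p,\cdot)^2$ is strictly convex for every $p$, so a bounded martingale with a deterministic terminal value is constant.
By Theorem~\ref{thm:martingale}, large balls in $N$ nevertheless fail to have convex geometry.
Hence \'Emery's conjecture stays false when all distance functions are assumed convex.

The domains in Theorems~\ref{thm:dirichlet} and~\ref{thm:closed} are built from the target.
For the main classes of targets without focal points, the domain can be flat and prescribed in advance.
Recall that $N$ has rank one if some geodesic carries no nonzero parallel perpendicular Jacobi field.

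\begin{theorem}[Nonuniqueness on a prescribed Euclidean domain]\label{thm:euclidean}
Let $N$ be a complete surface or a closed manifold of rank one.
Suppose that $N$ has no focal points and has a plane of positive curvature.
Then for every bounded smooth domain $\Omega\subset\R^m$, $m\ge2$, there are two harmonic maps $\overline\Omega\to N$ that are homotopic relative to $\partial\Omega$ and have different energies.
\end{theorem}

For closed $N$ with irreducible universal cover the rank hypothesis is automatic.
Indeed, in higher rank such a cover is a symmetric space of noncompact type~\cite{Watkins2013}.
We do not know whether the conclusion of Theorem~\ref{thm:euclidean} holds for every complete $N$ with a plane of positive curvature.

\subsection{Outline of the proofs}

In Theorems~\ref{thm:dirichlet}--\ref{thm:martingale} the consequences of nonpositive curvature are classical, and our task is the converse.
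It has long been known that positive curvature can be detected by the distance to a geodesic~\cite{Pedersen1952}.
A short segment whose ends slide freely along two geodesics can lower its energy by moving sideways.
A Dirichlet condition holds the ends in place, so in each proof we must recover the freedom to slide.

\subsubsection{An unstable tree}
At each end of the segment we attach two long geodesics pointing in almost opposite directions, and we fix their far endpoints.
They are given a small weight and a large tension.
The large tension lets a slight bend balance the pull of the segment.
The small weight makes sliding along them cheap.
The resulting tree is an unstable critical point of its energy (Lemma~\ref{lem:tree}).

\subsubsection{Harmonic maps}
The first and second variations of the projection $N\times\R^2\to N$ are linear in a tensor that encodes the domain metric.
A tree defines a singular tensor of this kind.
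Averaging over nearby trees makes it smooth and preserves the harmonic map equation exactly, away from the leaves (Proposition~\ref{prop:smoothing}).
For closed $N$ we cancel the forces at the leaves by solving a divergence equation.
For the Dirichlet problem we cut out the leaves and obtain a second solution by bifurcation.

\subsubsection{Martingales}
Nondegenerate critical points of the energy of a tree persist as solutions of six equations, each of which places one point on the geodesic between two others.
These equations describe an absorbing Markov chain.
Each solution turns the chain into a martingale, and the terminal value depends only on the chain (Section~\ref{sec:martingales}).

\subsubsection{Euclidean domains}
Here the two long geodesics are replaced by the harmonic map $z\mapsto\gamma(\operatorname{Re}z)$ on a very large disc, where $\gamma$ is a geodesic line.
Moving the value at the centre along $\gamma$ costs only a logarithmic capacity, while moving it away from $\gamma$ costs much more.
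We join two such discs by a long neck.
The renormalized energy converges to a function of two real variables with a local minimum that is not global (Lemma~\ref{lem:wells} and Proposition~\ref{prop:limit}).
This gives a harmonic cylinder that does not minimize energy, which we unroll and restrict to $\Omega$.

\section{Unstable geodesic trees}\label{sec:trees}

Write $K(V,V')=\langle R(V,V')V',V\rangle$, so that $K$ is the sectional curvature on orthonormal pairs.
The index form of a geodesic $c:[0,1]\to N$ is
\[
 I_c(V)=\int_0^1\big(|\nabla_tV|^2-K(V,\dot c)\big)\dd t .
\]

\begin{definition}\label{def:tree}
A \emph{balanced tree} of weight $w>0$ consists of a geodesic $\sigma:[0,1]\to N$, the bridge, and four geodesics $c_j^\pm:[0,1]\to N$, $j=0,1$, the legs, such that $c_j^\pm(0)=\sigma(j)$ and
\begin{equation}\label{eq:balance}
 a_j+w\big(\dot c_j^+(0)+\dot c_j^-(0)\big)=0,
 \qquad a_0=\dot\sigma(0),\quad a_1=-\dot\sigma(1).
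\end{equation}
The points $c_j^\pm(1)$ are its leaves.
A vector field along the tree is \emph{admissible} if it is continuous, piecewise smooth and zero at the leaves.
\end{definition}

Put $w_c=1$ for the bridge and $w_c=w$ for a leg.
For a field $V$ along the tree let $\cI(V)=\sum_cw_cI_c(V)$, where the sum runs over the five edges.

Suppose that $K(e,f)>0$ for orthonormal $e,f\in T_pN$.
Let $\sigma(t)=\exp_p(t\eta f)$ and extend $e$ to a parallel field $e(t)$ along $\sigma$.
Fix $\eta\in(0,1]$ so small that $K(e(t),\dot\sigma(t))>0$ for $0\le t\le1$. Then
\begin{equation}\label{eq:bridge}
 I_\sigma(e)=-\kappa<0 .
\end{equation}

\begin{lemma}[An unstable tree]\label{lem:tree}
If $N$ has a plane of positive curvature, some balanced tree carries an admissible field $V$ with $\cI(V)<0$.
\end{lemma}
\begin{proof}
Take the bridge $\sigma$ above. For $\tau\ge w>0$, completeness allows us to define the legs by
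\[
 \dot c_j^\pm(0)=\frac1w\Big(\pm\tau e(j)-\frac{a_j}2\Big).
\]
Then \eqref{eq:balance} holds.
Since $a_j\perp e(j)$ and $|a_j|=\eta$, all legs have the same speed $\ell$, and $w\ell=(\tau^2+\eta^2/4)^{1/2}\ge\tau$. In particular $\ell\ge1$.

Set $V=e$ on the bridge.
On a leg $c=c_j^\pm$, split $e(j)=e^\top+e^\perp$ into its parts tangent and normal to $c$, and extend both by parallel transport.
We have $|e^\perp|=\eta/(2w\ell)$. Set
\[
 V(t)=(1-t)e^\top+(1-\ell t)_+e^\perp .
\]
The tangential part does not contribute to the curvature term.
The normal part is supported in the closed ball of radius $2$ about $p$.
If $\Lambda$ bounds the absolute value of the sectional curvature on that ball, then
\[
 wI_c(V)\le w+(1+\Lambda)w\ell|e^\perp|^2\le w+\frac{(1+\Lambda)\eta^2}{4\tau}.
\]
Hence $\cI(V)\le-\kappa+4w+(1+\Lambda)\eta^2/\tau$, which is negative for small $w$ and large $\tau$.
\end{proof}

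\begin{lemma}[The space of balanced trees]\label{lem:submersion}
The balanced trees of a fixed weight form a smooth manifold $\mathcal T$.
For each edge $c$ and each $t\in[0,1]$, the point $c(t)$ defines a submersion $\mathcal T\to N$.
\end{lemma}
\begin{proof}
The vectors $\dot\sigma(0)\in TN$ and $\dot c_j^+(0)\in T_{\sigma(j)}N$ can be chosen freely, and \eqref{eq:balance} determines $\dot c_j^-(0)$.
Thus $\mathcal T$ is a vector bundle over $TN$.
The geodesic flow acts by diffeomorphisms of $TN$, so the map $\dot c(0)\mapsto c(t)$ is a submersion $TN\to N$.
This proves the assertion for the bridge.
For a leg, the base point $\sigma(j)$ is a submersive function of $\dot\sigma(0)$, and $\dot c_j^\pm(0)$ varies freely in $T_{\sigma(j)}N$ when $\sigma$ is fixed.
Hence $\dot c_j^\pm(0)$ defines a submersion $\mathcal T\to TN$, and we compose with the same map.
\end{proof}

\section{Instability and nonuniqueness of harmonic maps}\label{sec:harmonic}

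Suppose first that $N$ has nonpositive curvature.
Two homotopic smooth maps are joined by a homotopy $u_t$ along geodesics, and the second variation formula gives
\[
 \frac{\mathrm d^2}{\mathrm dt^2}E(u_t)\ge\int_M|\nabla\partial_tu_t|^2\dd\mathrm{vol}_M .
\]
If $u_0$ is harmonic and the homotopy is constant on $\partial M$, then $E(u_1)\ge E(u_0)$.
If $u_1$ is also harmonic, then $\partial_tu_t$ is parallel, and so it vanishes when $\partial M\ne\varnothing$.
This is the classical implication (i)$\Rightarrow$(ii) in Theorems~\ref{thm:dirichlet} and~\ref{thm:closed}.
In the latter, (ii)$\Rightarrow$(iii) is immediate.
For the rest of the section we assume that $N$ has a plane of positive curvature.

\subsection{Domain metrics as symmetric tensors}

Let $P=N\times\R^2$, with points $(x,y)$, product volume $\mu$ and projection $\pi:P\to N$.
For a symmetric contravariant tensor field $T$ on $P$ put
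\[
 E_T(u)=\frac12\int T^{ab}\langle\partial_au,\partial_bu\rangle\dd\mu .
\]
If $T$ is positive definite, then $E_T$ is the energy for a Riemannian metric.
Indeed, since $\dim P\ne2$, exactly one metric $g$ conformal to $T^{-1}$ satisfies $g^{ab}\dd\mathrm{vol}_g=T^{ab}\dd\mu$.
For a compactly supported section $Y$ of $\pi^*TN$, the first two derivatives of $E_T(\exp_\pi tY)$ at $t=0$ are
\begin{align*}
 D_T(Y)&=\int T^{ab}\langle\nabla_aY,\partial_b\pi\rangle\dd\mu,\\
 Q_T(Y)&=\int T^{ab}\big(\langle\nabla_aY,\nabla_bY\rangle
          -\langle R(Y,\partial_a\pi)\partial_b\pi,Y\rangle\big)\dd\mu .
\end{align*}
Both are linear in $T$, and we use them for every symmetric $T$.
For identity maps, this way of reading the harmonic map equation as a linear condition on a tensor appears in \cite{CN1984}.

Write $G=G_N+G_y$ for the inverse of the product metric, where $G_y=\sum_\alpha\partial_{y_\alpha}\otimes\partial_{y_\alpha}$.
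For every smooth function $\chi$ of $y$ alone,
\begin{equation}\label{eq:free}
 D_{\chi G_N}=D_{\chi G_y}=0 .
\end{equation}
The first equality is the divergence theorem on $N$, and the second holds because $\partial_{y_\alpha}\pi=0$.

\subsection{Smoothing a balanced tree}

\begin{proposition}[A smooth unstable tensor]\label{prop:smoothing}
There are an open square $U\subset\R^2$ centred at $0$, a tensor field $T_0\ge0$, and sections $Y_0,B$ of $\pi^*TN$, all smooth and compactly supported, with the following properties.
\begin{enumerate}
\item $Y_0=0$ on $N\times2U$, and $Q_{T_0}(Y_0)<0$.
\item $B$ is supported in $N\times U$, and $D_{T_0}(Y)=\int\langle B,Y\rangle\dd\mu$ for every smooth $Y$.
\item $\int\langle B,\Xi\circ\pi\rangle\dd\mu=0$ for every Killing field $\Xi$ of $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\omega_0\in\mathcal T$ and $V$ be the tree and the field of Lemma~\ref{lem:tree}.

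\emph{Lifting the tree.}
If the four leaves of the abstract tree are identified, it becomes a triangle with two doubled sides.
Draw this graph in $\R^2$ with the common leaf at $0$, using smooth embedded arcs $k_c:[0,1]\to\R^2$ that meet only at common vertices.
For $\omega\in\mathcal T$ and $z\in\R^2$, lift each edge $c$ of $\omega$ to
\[
 \hat c(t)=\big(c(t),k_c(t)+z\big)\in P .
\]

\emph{Extending the field.}
Embed $N$ isometrically in some $\R^d$, and let $\Pi_x$ be the orthogonal projection onto $T_xN$.
We regard $V$ as an $\R^d$-valued function on the planar graph, equal to zero at $0$.
It is a limit in $H^1$ of functions that are smooth on each arc, constant near each vertex and zero near $0$.
Any such function extends to some $Z\in C_c^\infty(\R^2;\R^d)$ that vanishes near $0$.
Put $Y_0(x,y)=\zeta(x)\Pi_xZ(y)$, where $\zeta\in C_c^\infty(N)$ equals one near the image of $\omega_0$.
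The restriction of $Y_0$ to the lift of $\omega_0$ with $z=0$ is as close to $V$ in $H^1$ as we wish.
We may therefore assume that
\begin{equation}\label{eq:negative}
 \sum_cw_cI_c(Y_0\circ\hat c)<0
\end{equation}
at $(\omega_0,0)$. Choose $U$ so that $Z=0$ on $2U$.

\emph{Averaging.}
By continuity, \eqref{eq:negative} holds in a neighbourhood of $(\omega_0,0)$ in $\mathcal T\times U$.
Let $\nu$ be a probability measure with a smooth density, compactly supported in this neighbourhood.
Define $T_0$ by requiring
\[
 \int T_0^{ab}S_{ab}\dd\mu
 =\int\sum_cw_c\int_0^1S\big(\hat c'(t),\hat c'(t)\big)\dd t\dd\nu(\omega,z)
\]
for all continuous symmetric covariant tensor fields $S$.
By Lemma~\ref{lem:submersion}, the map $(\omega,z)\mapsto\hat c(t)$ is a submersion into $P$, and it depends smoothly on $t$.
Integration along its fibres shows that $T_0$ is smooth.
It is nonnegative and compactly supported.
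The number $Q_{T_0}(Y_0)$ is the $\nu$-average of the left side of \eqref{eq:negative}, which proves (i).

Since the edges are geodesics,
\begin{align*}
 D_{T_0}(Y)&=\int\sum_cw_c\int_0^1\langle\nabla_t(Y\circ\hat c),\dot c\rangle\dd t\dd\nu\\
 &=w\int\sum_{j,\pm}\big\langle Y(c_j^\pm(1),z),\dot c_j^\pm(1)\big\rangle\dd\nu .
\end{align*}
The terms at the two interior vertices cancel by \eqref{eq:balance}.
A second integration along fibres writes the last expression as $\int\langle B,Y\rangle\dd\mu$ with $B$ as in (ii).
For a Killing field we have $\langle\nabla_{\dot c}\Xi,\dot c\rangle=0$, and (iii) follows.
\end{proof}

Fix $\varepsilon>0$ so small that
\begin{equation}\label{eq:epsilon}
 Q_{T_0+\varepsilon G}(Y_0)<0 .
\end{equation}
For the tensor $T_0+\varepsilon G$, the map $\pi$ is harmonic outside $N\times U$.

\subsection{An unstable harmonic map on a closed domain}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
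It remains to prove the last assertion.
We cancel $B$ by a correction supported where $Y_0$ vanishes.
The vector field $b(x)=\int B(x,y)\dd y$ on $N$ is $L^2$-orthogonal to the Killing fields.
On a closed manifold, every such smooth field is the divergence of a smooth symmetric tensor~\cite{BE1969}.
Thus there is a symmetric contravariant tensor $S$ on $N$ with
\[
 \int_NS^{kl}\langle\nabla_kY,\partial_l\rangle=-\int_N\langle b,Y\rangle
\]
for all vector fields $Y$.
Choose $\beta\in C_c^\infty(U)$ with integral one.
For each $x$, the function $B(x,\cdot)-\beta b(x)$ has integral zero and compact support in the square $U$.
Integrating in $y_1$ and $y_2$ in turn gives
\[
 B-\beta b=\partial_{y_1}B^1+\partial_{y_2}B^2
\]
with smooth sections $B^1,B^2$ compactly supported in $N\times U$. Put
\[
 T_1=\beta S+\sum_\alpha\big(B^\alpha\otimes\partial_{y_\alpha}+\partial_{y_\alpha}\otimes B^\alpha\big).
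\]
Then
\[
 D_{T_1}(Y)=-\int\langle\beta b,Y\rangle\dd\mu+\sum_\alpha\int\langle\partial_{y_\alpha}Y,B^\alpha\rangle\dd\mu
 =-\int\langle B,Y\rangle\dd\mu .
\]

Let $\chi\in C_c^\infty(2U)$ be nonnegative and equal to one on $U$.
For large $\lambda$ we have $T_1+\lambda\chi G\ge0$, so
\[
 T=T_0+T_1+\lambda\chi G+\varepsilon G
\]
is positive definite.
By Proposition~\ref{prop:smoothing} and \eqref{eq:free}, $D_T=0$.
Since $Y_0=0$ on $N\times2U$, \eqref{eq:epsilon} gives $Q_T(Y_0)<0$.
For large $|y|$ we have $T=\varepsilon G$ and $Y_0=0$.
Both therefore descend to $N\times\TT^2$, where $\TT^2$ is obtained by identifying the opposite sides of a large square.
The projection is harmonic and unstable for the metric determined by $T$.
\end{proof}

\subsection{Bifurcation of a second solution of the Dirichlet problem}

For a general complete target, minimizers may be singular or may fail to exist.
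We find the second solution close to $\pi$ instead.

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
The open set $P\setminus(N\times\overline U)$ is connected.
Choose in it a compact connected domain $M$ with smooth boundary whose interior contains the support of $Y_0$.
For $s\ge0$ put $T(s)=T_0+\varepsilon G+sG_y$.
By \eqref{eq:free}, $\pi$ is harmonic on $M$ for each of the corresponding metrics.
Its second variation on $H^1_0(M;\pi^*TN)$ is
\[
 Q_s(Y)=Q_{T_0+\varepsilon G}(Y)+s\int_M|\partial_yY|^2\dd\mu .
\]
The Poincar\'e inequality in $y$ gives $\int|\partial_yY|^2\ge c\int|Y|^2$.
Hence the lowest eigenvalue of $Q_s$ relative to $L^2(\mu)$ is continuous and strictly increasing in $s$, and it tends to infinity.
By \eqref{eq:epsilon} it is negative at $s=0$, so it vanishes at a unique $s_0>0$.
The kernel $\cZ$ of $Q_{s_0}$ is a nonzero finite-dimensional space of smooth sections.
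For $s$ near $s_0$, the form $Q_s$ is positive definite on the $L^2(\mu)$-orthogonal complement $\cZ^\perp$.

We apply the Lyapunov--Schmidt reduction.
For small $Y\in C^{2,1/2}$ vanishing on $\partial M$, let $\mathcal G(s,Y)\in C^{0,1/2}$ be the $L^2(\mu)$-gradient of $Y\mapsto E_{T(s)}(\exp_\pi Y)$, the energy being taken over $M$.
The map $\mathcal G$ is smooth, $\mathcal G(s,0)=0$, and $\partial_Y\mathcal G(s,0)$ is the self-adjoint elliptic operator of $Q_s$.
By the Schauder estimates and the implicit function theorem, for $(s,z)$ near $(s_0,0)$ in $\R\times\cZ$ there is a unique small $\psi(s,z)\in\cZ^\perp$ with zero boundary values such that
\[
 \mathcal G\big(s,z+\psi(s,z)\big)\in\cZ .
\]
It depends smoothly on $(s,z)$, and $\psi(s,0)=0$. Put
\[
 f_s(z)=E_{T(s)}\big(\exp_\pi(z+\psi(s,z))\big)-E_{T(s)}(\pi).
\]
Then $\nabla f_s(z)=\mathcal G(s,z+\psi(s,z))$ and
\[
 \Hess f_s(0)[z,z]=\min_{Y\in\cZ^\perp}Q_s(z+Y).
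\]
This Hessian is positive definite for $s>s_0$.
For $s<s_0$ it is at most $Q_s(z)$, which is negative when $z\ne0$.
By Lemma~\ref{lem:bifurcation}, some $f_s$ has a critical point $z\ne0$ with $(s,z)$ as close to $(s_0,0)$ as we wish.
The map $\exp_\pi(z+\psi(s,z))$ then solves the harmonic map equation, and it is smooth up to the boundary by elliptic regularity.
It differs from $\pi$ and is homotopic to $\pi$ relative to $\partial M$.
\end{proof}

\section{Nonuniqueness of martingales for four-valued terminal values}\label{sec:martingales}

We first find two critical trees with the same leaves.
We then replace each trivalent vertex by a succession of binary choices, so that one Brownian motion can drive the construction.

\subsection{Two critical trees with the same leaves}

In this subsection we assume that $\exp_x$ is a diffeomorphism for every $x\in N$ and that $N$ has a plane of positive curvature.
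Write $\log_x=\exp_x^{-1}$ and $[x,y]_t=\exp_x(t\log_xy)$.
For $w>0$ and $q=(q_j^\pm)\in N^4$, the function
\[
 \mathsf E_{w,q}(x_0,x_1)=\frac12d(x_0,x_1)^2+\frac w2\sum_{j,\pm}d(x_j,q_j^\pm)^2
\]
is smooth and proper on $N^2$, with gradient
\begin{equation}\label{eq:gradient}
 \nabla_{x_j}\mathsf E_{w,q}=-\log_{x_j}x_{1-j}-w\log_{x_j}q_j^+-w\log_{x_j}q_j^- .
\end{equation}
Its critical points are the pairs of interior vertices of the balanced trees with leaves $q$.

\begin{lemma}[Two nondegenerate critical points]\label{lem:twocritical}
For some $w$ and $q$, the function $\mathsf E_{w,q}$ has at least two nondegenerate critical points.
\end{lemma}
\begin{proof}
Take the tree of Lemma~\ref{lem:tree}, with weight $w_0$.
For $0<\lambda\le1$ put $q^\lambda=(c_j^\pm(\lambda))$.
Then $(\sigma(0),\sigma(1))$ is a critical point of $\mathsf E_{w_0/\lambda,q^\lambda}$. Let $H_\lambda$ be the Hessian there.
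As there are no conjugate points, the index lemma shows that $H_\lambda[\xi,\xi]$ is the minimum of $\cI$ over the admissible fields that equal $\xi$ at the interior vertices and vanish on the part $[\lambda,1]$ of each leg.
The minimum is attained only by the field that is Jacobi on the bridge and on the parts $[0,\lambda]$ of the legs.

It follows that $H_1$ has a negative direction, and that $H_\lambda-H_{\lambda'}$ is positive definite for $\lambda<\lambda'$.
Each eigenvalue of $H_\lambda$ is thus strictly decreasing in $\lambda$.
Hence for some $\lambda$ near $1$ the form $H_\lambda$ is nondegenerate and has a negative direction.
Fix $w=w_0/\lambda$.
For all $q$ near $q^\lambda$, the function $\mathsf E_{w,q}$ has a critical point that is not a minimum.
It also has a minimum, because it is proper.
By \eqref{eq:gradient}, the derivative of $\nabla\mathsf E_{w,q}(x)$ with respect to $q$ is surjective.
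Sard's theorem therefore shows that for almost every $q$ all critical points are nondegenerate.
\end{proof}

\begin{lemma}[Two solutions of a system of binary equations]\label{lem:binary}
For these $w,q$ and all small $h>0$, the system
\begin{equation}\label{eq:system}
 x_j=[z_j,x_{1-j}]_h,\qquad z_j=[y_j,q_j^-]_{hw},\qquad y_j=[x_j,q_j^+]_{hw},
 \qquad j=0,1,
\end{equation}
has two solutions with different pairs $(x_0,x_1)$.
\end{lemma}
\begin{proof}
Eliminating $y_j$ and $z_j$ turns \eqref{eq:system} into an equation $x=\Phi_h(x)$ on $N^2$.
The map $\Phi$ is smooth in $(h,x)$, and $\Phi_0$ is the identity.
By \eqref{eq:gradient}, $\partial_h\Phi_h|_{h=0}=-\nabla\mathsf E_{w,q}$.
In a chart, $(\Phi_h(x)-x)/h$ thus extends smoothly to $h=0$ with value $-\nabla\mathsf E_{w,q}(x)$.
Apply the implicit function theorem at the two critical points of Lemma~\ref{lem:twocritical}.
\end{proof}

\subsection{Pasting geodesic martingales}

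If $c$ is a geodesic and $P$ is a continuous real martingale, then $c(P)$ is a martingale in $N$ by It\^o's formula.
We paste such pieces until an absorption time.
Wang~\cite[Section~5.3]{Wang2026} uses this device to turn two fixed points into two solutions of a quadratic backward equation with one terminal condition.

\begin{proof}[Proof of Theorem~\ref{thm:martingale}]
If (i) holds, then $\Psi=d$ gives (ii).
Assume (ii), and let $X,X'$ be bounded martingales with $X_1=X_1'$.
Choose $\Psi$ on a relatively compact neighbourhood of a compact set that contains their ranges.
A continuous convex function of a martingale is a local submartingale~\cite{EZ1984}.
Thus $\Psi(X,X')$ is a bounded nonnegative submartingale that ends at zero, and $X=X'$.
This proves (iii), which implies (iv).

Assume (iv).
Let $c,c':[0,1]\to N$ be geodesics with the same endpoints, and let $0<r<1$.
Choose $A\in\FF_1$ with $\PP(A)=r$ and put $P_t=\PP(A\mid\FF_t)$.
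The martingales $c(P)$ and $c'(P)$ have the same terminal value, so $c(r)=c'(r)$.
Hence two points are joined by only one geodesic, and this geodesic is minimizing by the Hopf--Rinow theorem.
In particular there are no conjugate points, every $\exp_x$ is a diffeomorphism, and $N$ is simply connected.

Suppose that $N$ has a plane of positive curvature.
Take the two solutions of Lemma~\ref{lem:binary}, with $h<1$ and $hw<1$.
We regard the ten symbols $x_j,y_j,z_j,q_j^\pm$ as the states of a Markov chain.
The four states $q_j^\pm$ are absorbing.
Every other state $a$ is the left side of exactly one equation $a=[a',a'']_r$ in \eqref{eq:system}.
From $a$ the chain moves to $a''$ with probability $r$, and to $a'$ otherwise.
It starts at a symbol $x_j$ whose values in the two solutions differ.
From any state it is absorbed within two steps with probability at least $(1-h)hw$, so absorption is almost sure.

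Perform the $k$th step during $[t_k,t_{k+1}]$, where $t_k=1-2^{-k}$ and $k\ge0$.
The chain moves to $a''$ on the event $A_k$ that $W_{t_{k+1}}-W_{t_k}$ lies below its $r$-quantile.
Given either solution of \eqref{eq:system}, read the symbols as points of $N$ and set
\[
 X_t=[a',a'']_{\PP(A_k\mid\FF_t)},\qquad t_k\le t\le t_{k+1}.
\]
This piece is a martingale.
It starts at $[a',a'']_r=a$ and ends at the next state.
After absorption, keep $X$ constant up to time $1$.
The process $X$ is continuous and stays in a finite union of geodesic segments.
Let $\tau_k=1$ if the chain is absorbed by time $t_k$, and $\tau_k=t_k$ otherwise.
Each stopped process $X^{\tau_k}$ is a martingale, and almost surely $\tau_k=1$ for large $k$.
Hence $X$ is a bounded martingale on $[0,1]$.

The two solutions use the same chain and the same points $q_j^\pm$.
They therefore give two martingales with different initial values and a common terminal value in $\{q_0^+,q_0^-,q_1^+,q_1^-\}$.
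This contradicts (iv).
\end{proof}

\section{Nonuniqueness on a prescribed Euclidean domain}\label{sec:euclidean}

We prove Theorem~\ref{thm:euclidean} by constructing both maps in the universal cover.
Until the last proof of this section, $N$ is simply connected, has no focal points and has a plane of positive curvature.
A line is a unit speed geodesic defined on $\R$.
We use the following facts from \cite{OSullivan1976,Eschenburg1977}.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item Each $\exp_p$ is a diffeomorphism, and $d(p,\cdot)^2$ has positive definite Hessian.
A Jacobi field that vanishes at $p$ has nondecreasing length along rays from $p$. Hence the radial retraction onto a closed geodesic ball is $1$-Lipschitz.
\item Busemann functions are convex and $C^1$, with gradients of length one.
\item Two lines with different images at bounded distance from each other bound a flat totally geodesic strip.
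\end{enumerate}
Call a line \emph{regular} if it bounds no such strip. We also assume the following.
\begin{enumerate}[label=\textup{(R)},leftmargin=3em]
\item Every unit vector that lies in a plane of positive curvature is a limit of vectors tangent to regular lines.
\end{enumerate}

\subsection{Regular lines and a function with two wells}

For a line $\gamma$ put
\[
 b^\pm(p)=\lim_{r\to\infty}\big(d(p,\gamma(\mp r))-r\big),\qquad
 h=\tfrac12(b^+-b^-),\qquad \beta=\tfrac12(b^++b^-).
\]
Then $h(\gamma(t))=t$.
The function $\beta$ is convex, nonnegative and zero on $\gamma$.
By (F2),
\begin{equation}\label{eq:pythagoras}
 |\nabla h|^2+|\nabla\beta|^2=1 .
\end{equation}

\begin{lemma}[Confinement to a regular line]\label{lem:confinement}
Let $\gamma$ be regular.
If $h(p_k)\to s$ and $|\nabla\beta(p_k)|\to0$, then $p_k\to\gamma(s)$.
\end{lemma}
\begin{proof}
We first show that $\beta$ vanishes only on $\gamma$.
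The integral curves of $-\nabla b^\pm$ are geodesic rays, because the $1$-Lipschitz function $b^\pm$ decreases along them at unit rate.
By convexity of $b^\pm$, the distance between two of them is nonincreasing, and $t\mapsto\gamma(\mp t)$ is one of them.
If $\beta(p)=0$, then $\nabla b^+(p)=-\nabla b^-(p)$.
The two rays from $p$ then form a line at bounded distance from $\gamma$, and (F3) gives $p\in\gamma$.

The convex function $\max(b^+,b^-)=\beta+|h|$ thus vanishes only at $o=\gamma(0)$.
Hence $\beta+|h|\ge c\,d(o,\cdot)$ outside the unit ball about $o$, for some $c>0$.
Convexity of $\beta$ also gives $\beta(p)\le|\nabla\beta(p)|\,d(o,p)$.
Together these inequalities show that $(p_k)$ is bounded and that $\beta(p_k)\to0$.
Every limit point has $\beta=0$ and $h=s$, so it equals $\gamma(s)$.
\end{proof}

\begin{lemma}[A local minimum that is not global]\label{lem:wells}
There are regular lines $\gamma_0,\gamma_1$, a number $A>0$ and a point $a=(a_0,a_1)\in\R^2$ such that
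\[
 J(s)=d\big(\gamma_0(s_0),\gamma_1(s_1)\big)^2+\frac{|s-a|^2}A,\qquad s=(s_0,s_1)\in\R^2,
\]
has a strict local minimum that is not a global minimum.
\end{lemma}
\begin{proof}
Write $F(s)=d(\gamma_0(s_0),\gamma_1(s_1))^2$.
First take $\dot\gamma_j(0)=e(j)$, with $\sigma$ and $e$ as in \eqref{eq:bridge}.
Comparison with the curves $r\mapsto\exp_{\sigma(r)}(te(r))$ shows that the second derivative of $F(t,t)$ at $t=0$ is at most $-2\kappa$.
By (R), we can replace $\gamma_0,\gamma_1$ by nearby regular lines and keep this derivative negative.
Choose $A$ so large that the Hessian of $H(s)=F(s)+|s|^2/A$ at $0$ still has a negative direction.

By (F1), $\partial_{s_1}^2H\ge2/A$ everywhere. In particular $\det\Hess H(0)<0$.
Put $\lambda_1=\partial_{s_1}H(0)$ and
\[
 g(t)=\min_{s_1}\big(H(t,s_1)-\lambda_1s_1\big).
\]
The minimum is attained at one point, which depends smoothly on $t$ and equals $0$ at $t=0$.
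We have $g(t)\ge t^2/A-C$ and
\[
 g''(0)=\frac{\det\Hess H(0)}{\partial^2_{s_1}H(0)}<0 .
\]
Let $\lambda_0$ be a regular value of $g'$ close to $g'(0)$.
Then $g(t)-\lambda_0t$ has a strict local maximum near $0$, and hence nondegenerate local minima $t_-<t_+$ on its two sides.
As $\lambda_0$ varies, the two minimal values have derivatives $-t_-$ and $-t_+$.
After a small change of $\lambda_0$ they are different.
For $a=\frac A2(\lambda_0,\lambda_1)$, the function $J$ differs from $H-\lambda_0s_0-\lambda_1s_1$ by a constant, and the higher of the two minima is the required one.
\end{proof}

\subsection{The energy on a long cylinder}

Fix the data of Lemma~\ref{lem:wells}, and let $h_j,\beta_j$ be the functions associated with $\gamma_j$.
For large $L$ consider the flat cylinder
\[
 \mathcal C_L=[-AL,L+AL]\times(\R/2\pi\mathbb Z),
\]
with coordinates $(t,\theta)$.
We use the conformal coordinates $z_0=e^{-t+i\theta}$ and $z_1=e^{t-L+i\theta}$, and put
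\[
 \delta=1/L,\qquad R=e^{AL},\qquad O_j=\{\delta\le|z_j|\le R\}.
\]
The cylinder is the union of the two annuli $O_j$ and the neck $\{\log L\le t\le L-\log L\}$.
Identify $N$ with $\R^n$ by an exponential map.
Let $\mathcal A_L$ be the set of bounded maps $u\in H^1(\mathcal C_L;N)$ with boundary values
\[
 u=\gamma_j(a_j+\operatorname{Re}z_j)\quad\text{on }\{|z_j|=R\},\qquad j=0,1 .
\]
For $u\in\mathcal A_L$, let $s_j(u)$ be the mean of $h_j\circ u$ over the circle $|z_j|=\delta$.
Put $s(u)=(s_0(u),s_1(u))$ and
\[
 \cJ_L(u)=\frac L{2\pi}\Big(\int_{\mathcal C_L}|\nabla u|^2-2\pi R^2\Big).
\]

\begin{proposition}[The limit of the renormalized energy]\label{prop:limit}
Let $s\in\R^2$.
\begin{enumerate}
\item If $u_L\in\mathcal A_L$ and $s(u_L)\to s$ along a sequence $L\to\infty$, then $\liminf\cJ_L(u_L)\ge J(s)$.
\item There are $v_L^s\in\mathcal A_L$ with $s(v_L^s)=s$ and $\cJ_L(v_L^s)\to J(s)$ as $L\to\infty$.
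\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The energy of an annulus.}
Let $u\in\mathcal A_L$.
The energy is conformally invariant, so on $O_j$ we compute in the Euclidean metric of $z_j=x+iy$.
Put $f=h_j\circ u-x$ and
\[
 \mathsf e=|\nabla u|^2-2\partial_x(h_j\circ u)+1,\qquad \cE_j=\int_{O_j}\mathsf e .
\]
By \eqref{eq:pythagoras},
\[
 \mathsf e=|\partial_xu-\nabla h_j(u)|^2+|\partial_yu|^2+|\nabla\beta_j(u)|^2 .
\]
Since also $|\nabla(h_j\circ u)|\le|\nabla u|$, we have the three bounds
\begin{equation}\label{eq:three}
 |\nabla\beta_j(u)|^2\le\mathsf e,\qquad |\nabla f|^2\le\mathsf e,\qquad (|\nabla u|-1)^2\le\mathsf e .
\end{equation}
The function $f$ equals $a_j$ on the outer circle and has mean $s_j(u)$ on the inner circle.
The trace inequality on $\{\delta\le|z_j|\le2\delta\}$ is scale invariant. It gives
\begin{equation}\label{eq:trace}
 \int_0^{2\pi}|f(\delta e^{i\theta})-s_j(u)|^2\dd\theta\le C\cE_j .
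\end{equation}
Now $|\nabla u|^2=\mathsf e+2\partial_xf+1$ and
$\int_{O_j}\partial_xf=-\delta\int_0^{2\pi}f(\delta e^{i\theta})\cos\theta\dd\theta$.
Therefore, with an absolute implied constant,
\begin{equation}\label{eq:annulus}
 \int_{O_j}|\nabla u|^2=\pi R^2+\cE_j+O\big(\delta\cE_j^{1/2}+\delta^2\big).
\end{equation}
The Cauchy--Schwarz inequality, applied to the circular means of $f$, gives
\begin{equation}\label{eq:capacity}
 \cE_j\ge\frac{2\pi(s_j(u)-a_j)^2}{\log(R/\delta)},\qquad \log(R/\delta)=AL+\log L .
\end{equation}

\emph{The lower bound.}
We may pass to a subsequence along which $\cJ_L(u_L)$ tends to its lower limit, and we may assume that it is bounded above.
Then \eqref{eq:annulus} gives $\cE_j=O(1/L)$, so the error term in \eqref{eq:annulus} is $o(1/L)$.
Let $\xi_j^L(\theta)$ be the value of $u_L$ at $z_j=\delta e^{i\theta}$.
We claim that along a further subsequence
\begin{equation}\label{eq:ends}
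 \xi_j^L(\theta)\longrightarrow\gamma_j(s_j)\qquad\text{for almost every }\theta .
\end{equation}
By \eqref{eq:trace}, $h_j(\xi_j^L)\to s_j$ in $L^2(0,2\pi)$.
By the first bound in \eqref{eq:three}, there is a radius $\rho\in[L^{-1/4},2L^{-1/4}]$ such that the values $p_L(\theta)$ of $u_L$ at $z_j=\rho e^{i\theta}$ satisfy
\[
 \int_0^{2\pi}|\nabla\beta_j(p_L)|^2\dd\theta\le L^{1/2}\cE_j\longrightarrow0 .
\]
By the third bound,
\[
 \int_0^{2\pi}d(p_L,\xi_j^L)\dd\theta
 \le\int_0^{2\pi}\!\!\int_\delta^\rho\big(1+\sqrt{\mathsf e}\big)\dd r\dd\theta
 \le2\pi\rho+\big(2\pi\cE_j\log(\rho/\delta)\big)^{1/2}\longrightarrow0 .
\]
Along a subsequence these three convergences hold almost everywhere.
Since $h_j$ is $1$-Lipschitz, Lemma~\ref{lem:confinement} applies to $p_L(\theta)$ for almost every $\theta$, and \eqref{eq:ends} follows.

The neck has length at most $L$, so the integral of $|\nabla u_L|^2$ over it is at least
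\[
 \frac1L\int_0^{2\pi}d(\xi_0^L,\xi_1^L)^2\dd\theta .
\]
Fatou's lemma, together with \eqref{eq:annulus}--\eqref{eq:ends}, proves (i).

\emph{The upper bound.}
Let $\chi$ be smooth, with $\chi(1)=1$ and $\chi=0$ on $[2,\infty)$.
On $O_j$ put $v_L^s=\gamma_j(x+f)$, where
\[
 f=s_j+(a_j-s_j)\frac{\log(|z_j|/\delta)}{\log(R/\delta)}-\chi(|z_j|/\delta)\,x .
\]
This map has the required boundary values and equals $\gamma_j(s_j)$ on the inner circle.
Here $\mathsf e=|\nabla f|^2$, and the last term of $f$ is orthogonal to the radial terms in the Dirichlet form. Hence
\[
 \cE_j=\frac{2\pi(s_j-a_j)^2}{AL+\log L}+O(\delta^2).
\]
On the neck let $v_L^s$ run along the geodesic from $\gamma_0(s_0)$ to $\gamma_1(s_1)$ at constant speed in $t$.
This part contributes $2\pi d(\gamma_0(s_0),\gamma_1(s_1))^2/(L-2\log L)$.
Now (ii) follows from \eqref{eq:annulus}.
\end{proof}

\subsection{A harmonic map that does not minimize energy}

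We pass from a strict local minimum of $J$ to a local minimizer of the energy by the method of Kohn and Sternberg~\cite{KS1989}.
Sums of maps refer to the identification of $N$ with $\R^n$.

\begin{lemma}[A nonminimizing harmonic half-plane]\label{lem:halfplane}
There are a harmonic map $u$ from a neighbourhood of the half-plane $\{x_1\ge0\}\subset\R^2$ to $N$ and a function $\psi\in C_c^\infty(\{x_1>0\};\R^n)$ such that $u+\psi$ has smaller energy than $u$ on the support of $\psi$.
\end{lemma}
\begin{proof}
\emph{A harmonic cylinder.}
Let $s^*$ be the local minimum of Lemma~\ref{lem:wells}, and choose $s'$ with $J(s')<J(s^*)$.
Let $D$ be a closed disc about $s^*$ on which $s^*$ is the only minimizer of $J$.
Let $\mathcal B_L\subset N$ be a closed geodesic ball containing the image of $v_L^{s^*}$.
Minimize $\cJ_L$ over the maps $u\in\mathcal A_L$ with values in $\mathcal B_L$ and $s(u)\in D$.
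This class is nonempty and, by compactness of the trace, weakly closed.
The direct method gives a minimizer $u_L$.

By Proposition~\ref{prop:limit}, every limit point $s$ of $s(u_L)$ satisfies $J(s)\le J(s^*)$.
Hence $s(u_L)\to s^*$ and $\cJ_L(u_L)\to J(s^*)$.
Fix $L$ so large that $s(u_L)$ is interior to $D$ and $\cJ_L(u_L)>\cJ_L(v_L^{s'})$.
If $v\in\mathcal A_L$ is uniformly close to $u_L$, its radial retraction onto $\mathcal B_L$ belongs to the class.
By (F1), $E(v)\ge E(u_L)$.
Thus $u_L$ is weakly harmonic.
H\'elein's theorem~\cite{Helein1991} states that a weakly harmonic map from a surface to a closed manifold is smooth.
A neighbourhood of $\mathcal B_L$ is isometric to an open subset of a closed manifold, so $u_L$ is smooth in the interior of $\mathcal C_L$.

The difference $v_L^{s'}-u_L$ is bounded and belongs to $H^1_0$.
It is the limit in $H^1$ and almost everywhere of a uniformly bounded sequence of smooth functions with compact support in the open cylinder.
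The energy passes to this limit.
Hence $E(u_L+\psi_0)<E(u_L)$ for one such function $\psi_0$.

\emph{Unrolling the cylinder.}
Lift $u_L$ and $\psi_0$ to periodic maps on the open strip that covers the cylinder.
Let $\chi_k(\theta)$ be a cutoff equal to one on $k$ consecutive periods and zero outside $k+2$ periods, with $\chi_k$ and $\chi_k'$ bounded uniformly in $k$.
Adding $\chi_k\psi_0$ changes the energy by at most $-ck+C$, where $c>0$.
This is negative for large $k$.
The open strip is conformally equivalent to an open half-plane, and $\chi_k\psi_0$ has compact support.
Restriction to a slightly smaller half-plane completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclidean}]
Let $N$ be as in the theorem. We first verify (R) for its universal cover $\widetilde N$.
On a surface, a line through a point of positive curvature bounds no flat strip.
On a closed rank one manifold without focal points, the geodesic flow is topologically transitive~\cite{LZ2018}.
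The unit vectors whose geodesics carry no nonzero parallel perpendicular Jacobi field form a nonempty open invariant set, which is therefore dense.
Their lifts are tangent to regular lines.
Thus Lemma~\ref{lem:halfplane} applies to $\widetilde N$ and gives $u$ and $\psi$.

For $m\ge3$, write points of $\R^m$ as $(x_1,x_2,x')$ and extend $u$ and $\psi$ independently of $x'$.
The map $u$ remains harmonic.
Multiply $\psi$ by a cutoff with bounded gradient that equals one for $|x'|\le k$ and zero for $|x'|\ge k+1$.
Adding this product to $u$ changes the energy by at most $-ck^{m-2}+Ck^{m-3}$, which is negative for large $k$.
So for every $m\ge2$ the energy of $u$ can be lowered within a compact subset of $\{x_1>0\}$.

After a translation we have $\Omega\subset\{x_1>0\}$ and $0\in\partial\Omega$.
The boundary is tangent to $\{x_1=0\}$ at $0$.
Hence $\lambda\Omega$ contains any given compact subset of $\{x_1>0\}$ when $\lambda$ is large.
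For such $\lambda$, the map $u_1(x)=u(\lambda x)$ is harmonic on $\overline\Omega$ and does not minimize energy for its boundary values.

Minimize the energy among maps with these boundary values into a closed geodesic ball that contains the image of $u_1$.
By (F1), the minimizer $u_2$ also minimizes among all maps into $\widetilde N$, so $E(u_2)<E(u_1)$.
By \cite{SU1982,SU1983}, a minimizer with bounded image and smooth boundary values is smooth up to the boundary if the target admits no nonconstant harmonic sphere of dimension at least two.
The strictly convex function in (F1) excludes such spheres by the maximum principle.
Thus $u_2$ is harmonic on $\overline\Omega$.
Since $\widetilde N$ is diffeomorphic to $\R^n$, the maps $u_1$ and $u_2$ are homotopic relative to $\partial\Omega$.
Their projections to $N$ have the required properties.
\end{proof}

\appendix
\section{A bifurcation lemma for gradient fields}\label{app:bifurcation}

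The following is a finite-dimensional form of the classical bifurcation principle for potential operators, see \cite{Rabinowitz1977}.
We include a proof because the kernel $\cZ$ in the proof of Theorem~\ref{thm:dirichlet} may have any dimension.

\begin{lemma}\label{lem:bifurcation}
Let $f_s$, $s_-\le s\le s_+$, be a smooth family of functions defined near the closed ball $\overline B_r\subset\R^k$, with $f_s(0)=0$ and $\nabla f_s(0)=0$.
Suppose that $0$ is a local minimum of $f_{s_+}$ but not of $f_{s_-}$.
Then some $f_s$ has a critical point $z$ with $0<|z|\le r$.
\end{lemma}
\begin{proof}
Suppose not.
Then $|\nabla f_s(z)|\ge c>0$ for $r/2\le|z|\le r$ and all $s$.
Choose $r'<r/2$ such that $|f_s|<cr/2$ on $B_{r'}$ for all $s$.
Follow the flow of $-\nabla f_s$ from a point of $B_{r'}$.
If the trajectory stays in $B_r$, it converges to the only critical point $0$, and $f_s\ge0$ along it.
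Otherwise $f_s$ drops by at least $cr/2$, so it becomes negative before the trajectory leaves $B_r$.
The starting points of the second kind form an open set.

Let $\Sigma$ be the set of $s$ for which $0$ is a local minimum of $f_s$.
For $s\in\Sigma$ the minimum is strict, since $0$ is an isolated critical point.
It is therefore asymptotically stable, and the starting points of the first kind also form an open set.
By connectedness they fill $B_{r'}$, so $f_s>0$ on $B_{r'}\setminus\{0\}$.
Thus $\Sigma=\{s:f_s\ge0\text{ on }B_{r'}\}$, which is closed.

If $s\in\Sigma$ and $s'$ is near $s$, then $f_{s'}>0$ on the sphere of radius $r'/2$.
The minimum of $f_{s'}$ over the enclosed ball is attained at an interior critical point, which must be $0$.
Hence $\Sigma$ is also open in $[s_-,s_+]$.
This is impossible, because $s_+\in\Sigma$ and $s_-\notin\Sigma$.
\end{proof}

\section*{Use of generative AI}
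The results and the text of this paper were produced by Claude, an AI model made by Anthropic.

\end{document}
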